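# Symmetry and negative types: every model of TZT contains an asymmetric set

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of negative types (TZT) is simple type theory with one type for each integer. It has no bottom type, and so no atoms. A set in a model of TZT is *symmetric* when all permutations of some lower type fix it. Every definable set is symmetric.

Forster has asked whether TZT has a model in which every set is symmetric, and in particular whether it has a term model. We show that it does not. We exhibit one formula which, in every model, defines a nonempty set with no symmetric member. We assume nothing about choice or infinity, and the integers of the model may be standard or nonstandard.

It follows that no model of TZT is pointwise definable, even from ordinal and cardinal parameters, and that no consistent extension of TZT in the same language has the existence property.

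## 1. Introduction

In ordinary simple type theory, a permutation of the individuals lifts to every higher type and preserves the truth of all formulas. Anything definable without parameters must therefore be fixed by all such permutations. If there are two or more individuals, none of them is definable.

Wang's theory of negative types [9] removes this obstruction. Every type is the powerset of the type below it, so we can test a given set against the permutations of lower and lower types. The tests get weaker as we descend, and we call the set symmetric if it passes one of them.

*Can every set in a model be symmetric?* This question of Forster belongs with the search for term models of type theory and of set theories with a universal set; see [1,3] for that programme. Our answer is negative.

> **Theorem.** For each type $i$ there is a parameter-free definable set $D_i$ of objects of type $i+4$ such that, in every model of TZT, $D_i$ is nonempty and has no symmetric member.

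The formulas defining the sets $D_i$ differ only by a shift of types.

### 1.1. Some background on symmetric sets

TZT is consistent by compactness, because finitely many of its axioms can always be shifted into the non-negative types. That argument gives no control over symmetry. To say that a set is symmetric takes an infinite disjunction, with one disjunct for each lower type, so Forster's question is a problem of omitting types.

Many familiar sets are symmetric. Examples are the empty set, the universal set, and all cardinals and ordinals implemented as equivalence classes. Some weak set theories with a universal set have term models [1]. Holmes has proposed symmetry as a criterion for sethood, as a way of motivating Quine's New Foundations [6].

The closest earlier argument that we know is Forster's proof that TZT has no model in which every type is the *full* powerset of the preceding one [2]. It uses the Sierpiński–Hartogs inequality [5,8], by which the Hartogs numbers of the types descend as the types do. In a first-order model this descent is harmless, because the descending sequence is not a set of the model.

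We use the same inequality. The new step is to build a single set *of the model* whose members have stabilisers with Hartogs numbers going below every term of that sequence.

### 1.2. On rigidity

Suppose that some type can be linearly ordered. A linear order is fixed by no permutation of order two, so it is not symmetric. This settles the question for models with choice.

One might hope to find a rigid object in every model. In Section 6 we show that this is impossible: in some models every set is fixed by nontrivial permutations of every lower type.

So we ask for less. We choose a set whose stabiliser has the *least possible Hartogs number*. This needs no choice, and the resulting stabiliser turns out to be too small to contain a copy of any type.

### 1.3. Map of the paper

- Section 2 introduces TZT and the permutation action.
- Section 3 proves two classical facts about size, in a form suited to type theory.
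- Section 4 codes finite towers of types as objects of one fixed type, defines $D_i$, and bounds the stabilisers of its members.
- Section 5 derives the results on symmetry, support and definability.
- Section 6 builds a model with no rigid sets.

## 2. Type theory with negative types

### 2.1. Syntax and axioms

**Definition 2.1.** The language of TZT is first-order, with one sort, called a **type**, for each $i\in\mathbb Z$. Its atomic formulas are $x^i=y^i$ and $x^i\in y^{i+1}$. The axioms are the universal closures of

$$\forall x^i(x\in y^{i+1}\Leftrightarrow x\in z^{i+1})\Rightarrow y=z
\qquad\text{(extensionality)}$$

and

$$\exists y^{i+1}\,\forall x^i(x\in y\Leftrightarrow\phi)
\qquad\text{(comprehension)},$$

where $\phi$ is any formula in which $y$ is not free.

Until Section 6 we work in an arbitrary model of TZT. Sets, functions, permutations and well-orderings are those of the model. The type indices $i,j,k,l$ are integers of the metatheory. We never quantify over them inside a formula.

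**Notation 2.2.**

- Write $V_i$ for the set of all objects of type $i$. Thus $V_i$ has type $i+1$, and $V_{i+1}$ is its powerset.
- Write $\iota x$ for $\{x\}$ and $\iota^n x$ for the $n$-fold singleton. Write $\iota^n[A]$ for $\{\iota^n a\mid a\in A\}$.
- Ordered pairs are Kuratowski pairs. A binary relation on $V_i$ therefore has type $i+3$.

**Definition 2.3.** Suppose $A\subseteq V_i$ and $B\subseteq V_j$. Write $A\preceq B$ when there is an injection
$$\iota^{k-i}[A]\longrightarrow\iota^{k-j}[B]$$
for some, or equivalently any, $k\geq i,j$.

The relation $\preceq$ is transitive. If a formula, possibly with parameters, assigns members of $B$ injectively to the members of $A$, then $A\preceq B$ by comprehension.

Taking singletons gives $V_j\preceq V_i$ for $j\leq i$. Cantor's diagonal argument gives $V_i\not\preceq V_j$ for $j<i$. Consequently each type has at least $n$ elements for every standard natural number $n$.

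### 2.2. Permutations, symmetry and support

**Definition 2.4.** Write $\mathrm{Sym}_i$ for the set of permutations of $V_i$. By Notation 2.2,
$$\mathrm{Sym}_i\subseteq V_{i+3}.$$
A permutation $\pi\in\mathrm{Sym}_i$ **acts** on each type $m\geq i$ by

$$\pi\cdot x=\pi(x)\quad(m=i),
\qquad\qquad
\pi\cdot x=\{\pi\cdot y\mid y\in x\}\quad(m>i).$$

For $x$ of type at least $i$, define its **stabiliser** at $i$ by
$$\mathrm{Stab}_i(x)=\{\pi\in\mathrm{Sym}_i\mid\pi\cdot x=x\}.$$

For fixed $i$ and $m$ the action is given by a formula, so stabilisers are sets.

**Definition 2.5.** Suppose $x$ has type at least $l$.

- Call $x$ **symmetric at $l$** when $\mathrm{Stab}_l(x)=\mathrm{Sym}_l$. Call $x$ **symmetric** when it is symmetric at some such $l$.
- Say that $S\subseteq V_l$ **supports** $x$ when every permutation of $V_l$ that fixes $S$ pointwise also fixes $x$.
- Call $S\subseteq V_l$ **thin** when $V_k\preceq V_l\setminus S$ for some $k$.

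Support is the usual notion from Fraenkel–Mostowski models and nominal sets [4,7]. Being symmetric at $l$ is the same as being supported by the empty subset of $V_l$, which is thin.

**Lemma 2.6.** *Suppose $l\leq i$, and $x$ has type at least $i$.*

1. $\mathrm{Stab}_l(x)\preceq\mathrm{Stab}_i(x)$.
2. *If $x$ is symmetric at $i$, then it is symmetric at $l$.*

*Proof.* Given $\pi\in\mathrm{Sym}_l$, let $\pi'\in\mathrm{Sym}_i$ be its action on $V_i$. Then $\pi'\cdot x=\pi\cdot x$, which gives part 2. Also
$$\pi'(\iota^{i-l}u)=\iota^{i-l}\pi(u)\qquad(u\in V_l),$$
so the definable map $\pi\mapsto\pi'$ is injective. This gives part 1. ∎

The next lemma is the standard equivariance principle; see [3].

**Lemma 2.7.** *An object that is definable from symmetric parameters is symmetric.*

*Proof.* Suppose $x$ is the unique solution of $\phi(x,p_1,\dots,p_n)$, where each $p_r$ is symmetric. By Lemma 2.6(2) we can choose $l$ below every type occurring in $\phi$ such that each $p_r$ is symmetric at $l$.

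A permutation $\pi\in\mathrm{Sym}_l$ acts bijectively on each type from $l$ upwards, and it preserves and reflects membership. By induction on formulas,
$$\phi(x,p_1,\dots,p_n)\Leftrightarrow\phi(\pi\cdot x,\pi\cdot p_1,\dots,\pi\cdot p_n).$$
The parameters are fixed by $\pi$, so uniqueness gives $\pi\cdot x=x$. ∎

## 3. Comparing sizes without choice

Without choice, a family of sets need not have a $\preceq$-least member. We therefore compare Hartogs numbers. Both lemmas of this section are classical. We include proofs so that the reader can check the types, and see that infinity is not used.

**Definition 3.1.** For sets $A$ and $B$ of any types, write $A\sqsubseteq B$ when $W\preceq B$ for every well-orderable $W\subseteq A$.

Clearly $A\preceq B$ implies $A\sqsubseteq B$. The relation $\sqsubseteq$ is transitive, since an injective image of a well-orderable set is well-orderable.

**Notation 3.2.** Represent a well-ordering of a subset of $V_i$ by its set of initial segments, including the whole subset. This representation has type $i+2$, so an isomorphism class of such well-orderings has type $i+3$. Write
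$$O_i\subseteq V_{i+3}$$
for the set of these classes. By the usual comparison theorem for well-orderings, $O_i$ is well-ordered by length.

**Lemma 3.3.** *Every nonempty set $\mathcal A$ of subsets of $V_i$ has a member $A$ such that $A\sqsubseteq B$ for all $B\in\mathcal A$.*

*Proof.* For $B\in\mathcal A$, let $o(B)\subseteq O_i$ consist of the classes of well-orderings of subsets of $B$. This is an initial segment of $O_i$.

The initial segments of a well-ordering are well-ordered by inclusion, and $\{o(B)\mid B\in\mathcal A\}$ is a nonempty set of them. Take $A\in\mathcal A$ with $o(A)$ least. Then for each $B\in\mathcal A$, every well-ordering of a subset of $A$ is isomorphic to a well-ordering of a subset of $B$. Thus $A\sqsubseteq B$. ∎

**Lemma 3.4** (Hartogs [5], Sierpiński [8]). *For every $i$, we have $V_{i+3}\not\sqsubseteq V_i$.*

*Proof.* Since $O_i$ is a well-orderable subset of $V_{i+3}$, it suffices to show that $O_i\not\preceq V_i$.

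Suppose otherwise. Transport the order of $O_i$ along an injection, obtaining a well-ordering $R$ of some $W\subseteq V_i$. Let $\alpha\in O_i$ be the class of $R$.

Send each $w\in W$ to the class of the restriction of $R$ to the strict predecessors of $w$. This maps $W$, preserving order, onto $\{\beta\in O_i\mid\beta<\alpha\}$.

The composite of these two maps is definable and takes objects of type $i+3$ to objects of type $i+3$. It is therefore a function of the model. It is an isomorphism between $O_i$ and a proper initial segment of $O_i$, which is impossible. ∎

## 4. Sets with least stabiliser

### 4.1. Towers

We now code the types from $j$ to $i$, with their membership relations, as one object. What matters is that the type of this object does not depend on $j$.

**Definition 4.1.** Fix $i$. For $l\leq i$ write
$$U_l=\iota^{i-l}[V_l]\subseteq V_i.$$
For $l<i$ define a relation $E_l\subseteq U_l\times U_{l+1}$ by
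$$E_l=\{(\iota^{i-l}u,\ \iota^{i-l-1}v)\mid u\in V_l,\ v\in V_{l+1},\ u\in v\}.$$
For $j<i$ define the **tower**
$$t_j=\{E_j,E_{j+1},\dots,E_{i-1}\}.$$

Each $E_l$ is a relation on $V_i$, so it has type $i+3$. The list defining $t_j$ has standard finite length. Thus $t_j$ exists by comprehension and has type $i+4$.

**Proposition 4.2.** *For every $j<i$, we have $\mathrm{Stab}_i(t_j)\preceq V_{j+3}$.*

*Proof.* Suppose $\pi\in\mathrm{Stab}_i(t_j)$.

*The permutation $\pi$ fixes each $E_l$.* It permutes the members of $t_j$, so suppose $\pi\cdot E_l=E_{l'}$. The domain of $E_l$ is $U_l$, because every $u$ belongs to $\{u\}$. Also $\pi$ acts on Kuratowski pairs componentwise. So $\pi$ maps $U_l$ bijectively onto $U_{l'}$, and by Cantor's theorem $l=l'$.

It follows that $\pi$ preserves $U_l$ for $j\leq l<i$. It also preserves $U_i=V_i$. For $j\leq l\leq i$ we can therefore define $\pi_l\in\mathrm{Sym}_l$ by
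$$\iota^{i-l}\pi_l(u)=\pi(\iota^{i-l}u).$$

*The permutation $\pi_j$ determines $\pi$.* Suppose $j\leq l<i$. Because $\pi$ fixes $E_l$, for all $u\in V_l$ and $v\in V_{l+1}$ we have
$$u\in v\quad\Leftrightarrow\quad\pi_l(u)\in\pi_{l+1}(v).$$
Since $\pi_l$ is surjective, extensionality gives $\pi_{l+1}(v)=\pi_l\cdot v$. Applying this $i-j$ times shows that $\pi=\pi_i$ is the action of $\pi_j$ on $V_i$.

So $\pi\mapsto\pi_j$ is a definable injection from $\mathrm{Stab}_i(t_j)$ into $\mathrm{Sym}_j\subseteq V_{j+3}$. ∎

### 4.2. The set $D_i$

**Definition 4.3.** Define
$$D_i=\{x\in V_{i+4}\mid\forall y\in V_{i+4}.\ \mathrm{Stab}_i(x)\sqsubseteq\mathrm{Stab}_i(y)\}.$$

This is a single instance of comprehension, without parameters.

**Theorem 4.4.** *For every $i$:*

1. *$D_i$ is nonempty.*
2. *If $x\in D_i$, then $V_k\not\preceq\mathrm{Stab}_i(x)$ for every $k\in\mathbb Z$.*

*Proof.* For part 1, apply Lemma 3.3 to
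$$\{\mathrm{Stab}_i(y)\mid y\in V_{i+4}\},$$
which is a nonempty set of subsets of $V_{i+3}$.

For part 2, suppose $x\in D_i$ and $V_k\preceq\mathrm{Stab}_i(x)$. Choose $j<i$ with $j+6\leq k$. Then

$$
\begin{aligned}
V_{j+6}&\preceq V_k&&\text{since }j+6\leq k\\
&\preceq\mathrm{Stab}_i(x)&&\text{by assumption}\\
&\sqsubseteq\mathrm{Stab}_i(t_j)&&\text{since }x\in D_i\text{ and }t_j\in V_{i+4}\\
&\preceq V_{j+3}&&\text{by Proposition 4.2.}
\end{aligned}
$$

So $V_{j+6}\sqsubseteq V_{j+3}$, contradicting Lemma 3.4. ∎

**Remark 4.5.** The proof never forms the collection of all towers $t_j$, which would require quantifying over type indices. Definition 4.3 quantifies over *all* objects of type $i+4$, and so compares $x$ with every tower without mentioning any. For each fixed $i$ and $k$, the proof of part 2 is a finite derivation in TZT that uses one tower.

## 5. Symmetry and definability

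### 5.1. No symmetric model

We prove a little more than we promised in the Introduction. The members of $D_i$ remain asymmetric even if we hold a thin set fixed.

**Theorem 5.1.** *Suppose $x\in D_i$ and $l\leq i$. Then no thin subset of $V_l$ supports $x$.*

*Proof.* Suppose $S\subseteq V_l$ supports $x$, and $V_k\preceq V_l\setminus S$. Write $e$ for the resulting injective assignment of members of $V_l\setminus S$ to members of $V_k$.

For $u\in V_{k-1}$, let $\tau_u$ be the permutation of $V_l$ that swaps $e(\varnothing)$ with $e(\{u\})$ and fixes everything else. It fixes $S$ pointwise, so it fixes $x$. The map $u\mapsto\tau_u$ is definable from $e$ and is injective. Using Lemma 2.6(1),
$$V_{k-1}\preceq\mathrm{Stab}_l(x)\preceq\mathrm{Stab}_i(x).$$
This contradicts Theorem 4.4(2). ∎

**Corollary 5.2.** *No member of $D_i$ is symmetric. Consequently, every type of every model of TZT contains a set that is not symmetric.*

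*Proof.* By Lemma 2.6(2), a symmetric $x\in D_i$ would be symmetric at some $l\leq i$. It would then be supported by the empty subset of $V_l$, contrary to Theorem 5.1. For the second assertion, use Theorem 4.4(1) and let $i$ vary. ∎

### 5.2. No term model

By a **term model** we mean a model of TZT in which every object is the value of a closed set abstract $\{x\mid\phi\}$. Call a model **pointwise definable** when each of its objects is definable without parameters. Term models are pointwise definable.

**Corollary 5.3.** *No member of $D_i$ is definable from symmetric parameters. In particular:*

1. *TZT has no pointwise definable model, and so no term model.*
2. *In no model of TZT is every set definable from cardinals and ordinals.*

*Proof.* The first assertion and part 1 follow from Lemma 2.7 and Corollary 5.2.

For part 2, a cardinal is an equinumerosity class of subsets of some $V_l$, and an ordinal is an isomorphism class of well-orderings of subsets of some $V_l$. Every permutation of $V_l$ preserves each such class. So these parameters are symmetric. ∎

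A theory has the **existence property** when, whenever it proves a sentence $\exists x\,\phi(x)$, there is a formula $\psi(x)$ with no other free variables for which it proves both $\exists!x\,\psi(x)$ and $\forall x(\psi(x)\Rightarrow\phi(x))$.

**Corollary 5.4.** *No consistent extension of TZT in the same language has the existence property.*

*Proof.* Such a theory proves $\exists x\,(x\in D_0)$. A definable witness would contradict Corollary 5.3 in any model of the theory. ∎

We cannot even narrow a witness down to finitely many candidates.

**Proposition 5.5.** *Suppose $A\subseteq V_{i+4}$ is symmetric and has exactly $m$ members, where $m$ is a standard natural number. Then $A\cap D_i=\varnothing$. In particular, no member of $D_i$ is algebraic over symmetric parameters, in the model-theoretic sense.*

*Proof.* Choose $l\leq i$ such that $A$ is symmetric at $l$, and choose a standard prime $p>m$.

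Any $p$-cycle in $\mathrm{Sym}_l$ permutes $A$ with orbits of size $1$ or $p$. Since $p>m$, it fixes every member of $A$.

Choose distinct non-singletons $c_1,\dots,c_{p-1}\in V_l$, for instance complements of singletons. Sending $u\in V_{l-1}$ to the cycle
$$(\{u\}\ \ c_1\ \cdots\ c_{p-1})$$
is injective. So for every $x\in A$,
$$V_{l-1}\preceq\mathrm{Stab}_l(x)\preceq\mathrm{Stab}_i(x),$$
and $x\notin D_i$ by Theorem 4.4(2).

Finally, an object algebraic over symmetric parameters belongs to a set of standard finite size that is definable from them. That set is symmetric by Lemma 2.7. ∎

## 6. A model with no rigid sets

Theorem 4.4 cannot be improved to say that the members of $D_i$ have trivial stabiliser. To see this we use the basic Fraenkel model [7].

**Proposition 6.1.** *There is a model of TZT in which $\mathrm{Stab}_i(x)$ is nontrivial for every $i$ and every $x$ of type at least $i$.*

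*Proof.* Let $N_0$ be an infinite set of atoms. Let $N_{n+1}$ consist of those subsets of $N_n$ that have finite support under the permutations of $N_0$.

These sets satisfy extensionality and comprehension in the non-negative types. For comprehension, a set defined from parameters is supported by the union of finite supports of those parameters.

Suppose $0\leq i\leq m$ and $x\in N_m$. Choose distinct atoms $a,b$ outside a finite support of $x$, and let $\pi$ be the action of the transposition $(a\ b)$ on $N_i$. Then:

- the graph of $\pi$ is supported by $\{a,b\}$, so it belongs to $N_{i+3}$;
- $\pi$ is nontrivial, since it moves $\iota^i a$;
- $\pi\cdot x=x$.

So for all $0\leq i\leq m$ this structure satisfies
$$\forall x^m\ \exists\pi\in\mathrm{Sym}_i\ (\pi\neq\mathrm{id}\wedge\pi\cdot x=x).$$

Now consider TZT together with these sentences for all integers $i\leq m$. Any finite part of this theory becomes true in the structure above once its types are shifted far enough upwards. By compactness the whole theory has a model. ∎

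## 7. Conclusions

Removing the bottom type removes the atoms, but it does not allow every set to be symmetric. A fixed type contains objects that record any finite number of the layers beneath it, and the stabiliser of such an object is bounded by the permutations of the lowest layer that it records. A set whose stabiliser has least Hartogs number must meet all of these bounds at once.

Thus TZT differs from ZF with respect to definability. Adding $V=L$ to ZF gives a definable well-ordering of the universe, and hence a definable member of every nonempty definable class. By Corollary 5.4, no consistent axiom in the language of TZT has that effect.

Our argument uses classical logic, and it uses impredicative comprehension, for instance in Lemma 3.3 and Definition 4.3. It makes no claim about intuitionistic or predicative variants of the theory.
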